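\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{bm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eR}{\mathbb{R}}
\newcommand{\Ze}{\mathbb{Z}}
\newcommand{\Ce}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\po}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the fractal tube formulas and the criterion]{A short proof of the fractal tube formulas and of the Minkowski measurability criterion for compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


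\begin{abstract}
We give short, self-contained proofs of the pointwise and distributional fractal tube formulas of Lapidus, Radunovi\'c and \v Zubrini\'c, and of their Minkowski measurability criterion for compact subsets of $\eR^N$.
An elementary inequality of Kneser makes the inverse Mellin integral for the tube volume absolutely convergent, and both formulas then follow from one shift of contour.
The proof of the criterion needs neither a Tauberian theorem nor almost periodic distributions.
We also show that the criterion remains true without any growth or screen hypothesis.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The complex dimensions of a compact set $A\subseteq\eR^N$ are the poles of its distance zeta function $\zeta_A$; see \cite{dist,fzf}.
They govern the volume $|A_t|$ of the $t$-neighborhood of $A$.
For instance, if $\zeta_A$ satisfies suitable growth conditions and all of its poles $\omega$ are simple, then for small $t>0$,
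\begin{equation}\label{simple}
|A_t|=\sum_\omega\res(\zeta_A,\omega)\,\frac{t^{N-\omega}}{N-\omega}.
\end{equation}
A nonreal pole contributes an oscillating term.
This suggests that a set of box dimension $D$ is Minkowski measurable exactly when $\zeta_A$ has a simple pole at $D$ and no other pole with real part $D$.

For fractal strings, such tube formulas and such a criterion are due to Lapidus and van Frankenhuijsen \cite[Ch.~8]{LvF}.
Minkowski measurability on the line had been characterized earlier, in terms of gap lengths, by Lapidus and Pomerance \cite{LaPo} in their work on the Weyl--Berry conjecture; see also \cite{Fal,RaWi2}.
Tube formulas for fractal sprays can be found in \cite{LaPeWi}.
For compact subsets of $\eR^N$, Lapidus, Radunovi\'c and \v Zubrini\'c announced a pointwise formula, a distributional formula and the criterion in \cite[Thms.~3.1, 3.2 and 3.4]{LRZ}.
Their proofs, which are the only ones known to us, appear in \cite{ftf,mm} and \cite[Ch.~5]{fzf}, in the wider setting of relative fractal drums.

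Those proofs begin with a pointwise formula for the $k$-th primitive of $|A_t|$ in terms of the tube zeta function.
This formula is differentiated in the sense of distributions, transferred to $\zeta_A$ through a `shell zeta function', and extended to a larger space of test functions through a `Mellin zeta function'.
The necessity half of the criterion is then deduced from the extended formula and the uniqueness theorem for almost periodic distributions.
The sufficiency half is deduced from the Wiener--Pitt Tauberian theorem.

We prove all three results of \cite{LRZ}, at full strength, without any of these steps; see Theorems \ref{pointwise}, \ref{distributional} and \ref{criterion}.
The proof rests on three observations.

\smallskip

$(i)$ The function $\zeta_A(s)/(N-s)$ is the Mellin transform of a function that is locally Lipschitz, by Kneser's inequality $|A_{\lambda t}|\le\lambda^N|A_t|$ for $\lambda\ge1$.
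Its inversion integral turns out to converge absolutely, and one shift of contour gives both tube formulas.

$(ii)$ If $A$ is Minkowski measurable, then the triangle inequality, applied to this Mellin transform, already excludes nonreal poles with real part $D$.

$(iii)$ Since $t\mapsto|A_t|$ is monotone, a distributional asymptotic formula with a single main term also holds pointwise.

\smallskip

Beyond basic integration theory, we use only the residue theorem, Fourier inversion, Plancherel's theorem and the Riemann--Lebesgue lemma.
We also obtain two small improvements.
The distributional error term is always $o(t^{N-\sup S})$, with no further condition on the screen $S$.
Moreover, the growth and screen hypotheses can be removed from the criterion (Theorem \ref{nogrowth}).

The individual tools are classical.
Kneser's inequality comes from \cite{Kne} (see also \cite{Sta}), and Rataj and Winter \cite{RaWi1,RaWi2} used it to study Minkowski contents.
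Mellin inversion followed by a shift of contour is the method of \cite[Ch.~5]{LvF} and \cite{ftf}, and our contours are the ones used there.
Smoothing a monotone function and then removing the smoothing is a standard device in prime number theory \cite[Ch.~II]{Ing}.
The estimate in $(ii)$ is the usual Abelian one; an estimate of this kind at the real point $D$ is used in \cite{dist} to compare the residue with the Minkowski content.
Our contribution is the use of $(i)$--$(iii)$ in place of the steps listed above.

\section{Preliminaries}\label{prelim}

Throughout, $A$ is a nonempty compact subset of $\eR^N$, $A_t:=\{x:d(x,A)<t\}$, and $|\cdot|$ denotes Lebesgue measure.
We write
$$
D:=\overline{\dim}_BA=\inf\{r\ge0:|A_t|=o(t^{N-r})\text{ as }t\to0^+\}
$$
for the upper box dimension and, as in the theorems of \cite{LRZ}, {\em we always assume that $D<N$}.
In particular, $|A|=0$.
The set $A$ is {\em Minkowski measurable} if, for some $r$, the function $t^{r-N}|A_t|$ has a limit in $(0,\infty)$ as $t\to0^+$.
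In that case $r=D=\dim_BA$, and the limit is the {\em Minkowski content} $\mathcal M^D(A)$.

\begin{Definition}[Distance zeta function, \cite{dist}]
For $\delta>0$ and $\re s>D$, let
$$
\zeta_A(s)=\zeta_A(s;\delta):=\int_{A_\delta}d(x,A)^{s-N}\D x.
$$
The poles of a meromorphic continuation of $\zeta_A$ are the {\em complex dimensions} of $A$, and $\po(\zeta_A,U)$ denotes the set of those lying in $U\subseteq\Ce$.
\end{Definition}

The integral converges absolutely (see Lemma \ref{mellin}), so $\zeta_A$ is holomorphic to the right of the {\em critical line} $\{\re s=D\}$.
Changing $\delta$ adds an integral over a bounded set on which $d(\cdot,A)$ is bounded away from $0$, and hence adds an entire function.
Thus the poles and their principal parts do not depend on $\delta$.
A change of variables gives, for $\lambda>0$,
\begin{equation}\label{scaling}
|(\lambda A)_{\lambda t}|=\lambda^N|A_t|,\qquad\zeta_{\lambda A}(s;\lambda\delta)=\lambda^s\zeta_A(s;\delta).
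\end{equation}

A {\em screen} is a curve $\bm S=\{S(\tau)+\I\tau:\tau\in\eR\}$, oriented upward, where $S$ is a bounded real Lipschitz function with $\sup S\le D$.
Its {\em window} is $\bm W=\{s:\re s\ge S(\im s)\}$.

\begin{Definition}[Languidity, \cite{LvF,LRZ}]\label{languid}
The set $A$ is {\em $d$-languid} with exponent $\kappa\in\eR$ if, for some $\delta>0$ and some screen $\bm S$, the function $\zeta_A(\,\cdot\,;\delta)$ extends meromorphically to a neighborhood of $\bm W$, has no pole on $\bm S$, and satisfies the following bounds, for some $C>0$ and some sequences $T_{-n}<0<T_n$ with $T_{\pm n}\to\pm\infty$:

\smallskip
{\bf L1}\quad $|\zeta_A(\sigma+\I T_n)|\le C(1+|T_n|)^\kappa$ for $n\in\Ze\setminus\{0\}$ and $S(T_n)<\sigma<N$;

\smallskip
{\bf L2}\quad $|\zeta_A(S(\tau)+\I\tau)|\le C|\tau|^\kappa$ for $|\tau|\ge1$.

\smallskip\noindent
It is {\em strongly $d$-languid} if $\zeta_A(\,\cdot\,;\delta)$ is meromorphic on $\Ce$, the bound in {\bf L1} holds for all $\sigma<N$, and there are $B>0$ and screens $\bm S_m$, with uniformly bounded Lipschitz constants and $\sup S_m\to-\infty$, such that

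\smallskip
{\bf L2$'$}\quad $|\zeta_A(S_m(\tau)+\I\tau)|\le CB^{|S_m(\tau)|}(1+|\tau|)^\kappa$ for $\tau\in\eR$ and $m\ge1$.\footnote{In \cite{LRZ}, condition {\bf L1} is also required for $\sigma$ slightly beyond $N$. We shall not need this.}
\end{Definition}

Series of residues are summed in the usual order.
A sum over $\po(\zeta_A,\bm W)$ is the limit, as $n\to\infty$, of the finite sums over the poles in $\bm W$ with $T_{-n}<\im\omega<T_n$.
For a sum over $\po(\zeta_A,\Ce)$, one takes these finite sums for the window of $\bm S_m$, and lets first $m\to\infty$ and then $n\to\infty$.
The existence of the limits is part of each assertion below.

Finally, for a test function $\varphi\in\mathcal D(0,\infty)=C_c^\infty(0,\infty)$ and $a>0$, put $\varphi_a(t):=a^{-1}\varphi(t/a)$.
A distribution $\mathcal R$ is said to be $o(t^\alpha)$ as $t\to0^+$ if $\langle\mathcal R,\varphi_a\rangle=o(a^\alpha)$ as $a\to0^+$, for every $\varphi$.
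The meaning of $O(t^\alpha)$ is analogous.

\section{The two tube formulas and the criterion for Minkowski measurability}\label{main}

Fix $\delta>0$ and $c\in(D,N)$, and set
$$
V(t):=|A_{\min\{t,\delta\}}|,\qquad F(s):=\frac{\zeta_A(s;\delta)}{N-s}.
$$
We first show that $V$ is recovered from $F$ by an absolutely convergent integral, and then move the contour of that integral.
The geometry enters through the following special case of Kneser's inequality \cite{Kne}, whose classical proof we include.

\begin{Lemma}\label{kneser}
For $t>0$ and $\lambda\ge1$, we have $|A_t|\le|A_{\lambda t}|\le\lambda^N|A_t|$.
\end{Lemma}

\begin{proof}
The first inequality is clear.
Suppose that $A$ is finite.
The Voronoi cells $Q_p=\{x:|x-p|=d(x,A)\}$, $p\in A$, are convex, cover $\eR^N$ and overlap in null sets.
The homothety with center $p$ and ratio $1/\lambda$ maps $A_{\lambda t}\cap Q_p$ into $A_t\cap Q_p$.
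Summing over $p$ gives the second inequality.
For general $A$, take an increasing sequence of finite subsets whose union is dense in $A$.
For each $u>0$, their $u$-neighborhoods increase to $A_u$, so the inequality passes to the limit.
\end{proof}

The same inequalities hold for $V$.
Hence, for $0\le r\le N$, the positive function $f_r(x):=\E^{(N-r)x}V(\E^{-x})$ satisfies
\begin{equation}\label{lip}
|\log f_r(x)-\log f_r(y)|\le N|x-y|\qquad(x,y\in\eR).
\end{equation}
In particular, $f_r$ is locally Lipschitz and $|f_r'|\le Nf_r$ almost everywhere.

\begin{Lemma}\label{mellin}
For $D<\re s<N$,
\begin{equation}\label{transform}
F(s)=\int_0^\infty t^{s-N-1}V(t)\D t.
\end{equation}
Moreover, $F$ is integrable on the line $\{\re s=c\}$ and, for every $t>0$,
\begin{equation}\label{inversion}
V(t)=\frac1{2\pi\I}\int_{\re s=c}t^{N-s}F(s)\D s.
\end{equation}
\end{Lemma}

\begin{proof}
The function $V$ is bounded and is $O(t^{N-r})$ at $0$ for every $r>D$, so the integral in \eqref{transform} converges absolutely.
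To obtain \eqref{transform}, integrate the identity
$$
\frac{d(x,A)^{s-N}}{N-s}=\int_{d(x,A)}^\infty t^{s-N-1}\D t
$$
over $x\in A_\delta\setminus A$ and interchange the integrals, by Tonelli's theorem for real $s$ and then by Fubini's theorem for complex $s$.

The substitution $t=\E^{-x}$ shows that $F(c+\I\tau)=\int_\eR f_c(x)\E^{-\I\tau x}\D x$.
The function $f_c$ decays exponentially at $\pm\infty$, and so does $f_c'$, because $|f_c'|\le Nf_c$.
By Plancherel's theorem, $(1+|\tau|)F(c+\I\tau)$ is square integrable.
By the Cauchy--Schwarz inequality, $F(c+\I\tau)$ is integrable.
Since $f_c$ is continuous, the Fourier inversion formula holds at every point, and this is \eqref{inversion}.
\end{proof}

\begin{Lemma}\label{shift}
Let $b>0$, let $k\ge0$ be an integer, and let $\Phi$ be an entire function with
\begin{equation}\label{Phi}
|\Phi(s)|\le C_\Phi\,b^{-\re s}\,|N-s|^{-k}\qquad\text{for }\re s\le c.
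\end{equation}
Put $J:=\frac1{2\pi\I}\int_{\re s=c}\Phi F\D s$.

$(i)$ If $A$ is $d$-languid and $k>\kappa$, then $\Phi F$ is integrable on $\bm S$ and
$$
J=\sum_{\omega\in\po(\zeta_A,\bm W)}\res(\Phi F,\omega)+\frac1{2\pi\I}\int_{\bm S}\Phi F\D s.
$$

$(ii)$ If $A$ is strongly $d$-languid, $k>\kappa-1$ and $b<\min\{1,B^{-1}\}$, then
$$
J=\sum_{\omega\in\po(\zeta_A,\Ce)}\res(\Phi F,\omega).
$$
\end{Lemma}

\begin{proof}
Apply the residue theorem to the region bounded by a screen, the line $\re s=c$ and the lines $\im s=T_{\pm n}$.
No pole lies on its boundary, and $s=N$ lies outside it.
As $n\to\infty$, the right side contributes $J$ in the limit, by Lemma \ref{mellin}.
On the horizontal sides, for large $n$, condition {\bf L1} gives
\begin{equation}\label{horizontal}
|(\Phi F)(\sigma+\I T_{\pm n})|\le C'\,b^{-\sigma}\,|T_{\pm n}|^{\kappa-k-1},
\end{equation}
and the exponent $\kappa-k-1$ is negative in both cases.

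$(i)$ Use the screen $\bm S$.
Since $S$ is bounded, the horizontal integrals tend to $0$.
On $\bm S$, the function $\Phi F$ is continuous and, by {\bf L2}, is $O(|\tau|^{\kappa-k-1})$.
It is therefore integrable, since $k>\kappa$ and $S$ is Lipschitz.
Let $n\to\infty$.

$(ii)$ Use the screen $\bm S_m$, and let $m\to\infty$ with $n$ fixed.
The left side has bounded length, and by {\bf L2$'$} the integrand there is $O\big((Bb)^{|\sup S_m|}\big)$, which tends to $0$.
Since $b<1$, we have $\int_{-\infty}^cb^{-\sigma}\D\sigma<\infty$.
So by \eqref{horizontal}, the horizontal integrals converge to limits of size $O(|T_{\pm n}|^{\kappa-k-1})$.
Now let $n\to\infty$.
\end{proof}

The two tube formulas correspond to two choices of $\Phi$.

\begin{Theorem}[Pointwise tube formula]\label{pointwise}
Suppose that, for some $\lambda>0$, the set $\lambda A$ is strongly $d$-languid, with constants $\delta$, $B$ and $\kappa<1$.
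Then for $0<t<\lambda^{-1}\min\{1,\delta,B^{-1}\}$,
\begin{equation}\label{pw}
|A_t|=\sum_{\omega\in\po(\zeta_A,\Ce)}\res\left(\frac{t^{N-s}}{N-s}\zeta_A(s),\omega\right).
\end{equation}
\end{Theorem}

\begin{proof}
By \eqref{scaling}, replacing $(A,t)$ by $(\lambda A,\lambda t)$ multiplies $|A_t|$ and each residue by $\lambda^N$.
So we may assume that $\lambda=1$.
Apply Lemma \ref{shift}$(ii)$ with $\Phi(s)=t^{N-s}$, $k=0$ and $b=t$.
By \eqref{inversion}, $J=V(t)=|A_t|$.
\end{proof}

Let $\mathcal V$ be the distribution on $(0,\infty)$ defined by $t\mapsto|A_t|$, and let $\{\mathfrak M\varphi\}(z):=\int_0^\infty t^{z-1}\varphi(t)\D t$.

\begin{Theorem}[Distributional tube formula]\label{distributional}
Let $A$ be $d$-languid, with any exponent $\kappa\in\eR$.
Then there is a distribution $\mathcal R$ on $(0,\infty)$ such that
$$
\mathcal V(t)=\sum_{\omega\in\po(\zeta_A,\bm W)}\res\left(\frac{t^{N-s}}{N-s}\zeta_A(s),\omega\right)+\mathcal R(t),
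$$
in the sense that for every $\varphi\in\mathcal D(0,\infty)$,
\begin{equation}\label{df}
\langle\mathcal V,\varphi\rangle=\sum_{\omega\in\po(\zeta_A,\bm W)}\res\left(\frac{\{\mathfrak M\varphi\}(N-s+1)}{N-s}\zeta_A(s),\omega\right)+\langle\mathcal R,\varphi\rangle.
\end{equation}
The error term $\mathcal R(t)$ is $o(t^{N-\sup S})$, and in particular $O(t^{N-\sup S})$, as $t\to0^+$.

If $\lambda A$ is strongly $d$-languid for some $\lambda>0$, with constants $\delta$, $B$ and any $\kappa\in\eR$, then \eqref{df} holds with $\bm W=\Ce$ and $\mathcal R=0$ for all $\varphi\in\mathcal D\big(0,\lambda^{-1}\min\{1,\delta,B^{-1}\}\big)$.
\end{Theorem}

\begin{proof}
Let $\Phi(s):=\{\mathfrak M\varphi\}(N-s+1)=\int_0^\infty t^{N-s}\varphi(t)\D t$, an entire function.
With $L\varphi:=-(t\varphi)'$, integration by parts gives
$$
(N-s)^k\Phi(s)=\int_0^\infty t^{N-s}L^k\varphi(t)\D t.
$$
So \eqref{Phi} holds for every $k$, with $b=\max\supp\varphi$ and $C_\Phi=b^N\|L^k\varphi\|_{L^1}$.
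Fix $k>\kappa$.
Integrating \eqref{inversion} against $\varphi$, we get
\begin{equation}\label{parseval}
\int_0^\infty V(t)\varphi(t)\D t=\frac1{2\pi\I}\int_{\re s=c}\Phi F\D s=J.
\end{equation}
Lemma \ref{shift}$(i)$ now yields \eqref{df}, with
$$
\langle\mathcal R,\varphi\rangle:=\frac1{2\pi\I}\int_{\bm S}\Phi F\D s+\int_\delta^\infty\big(|A_t|-|A_\delta|\big)\varphi(t)\D t.
$$
This is a distribution: for $\varphi$ supported in a fixed compact set, the first term is at most a constant times $\|L^k\varphi\|_{L^1}$ in modulus.

Replacing $\varphi$ by $\varphi_a$ multiplies $\Phi(s)$ by $a^{N-s}$ and, for small $a$, makes the second term vanish.
Thus, with $\sigma_0:=\sup S$,
$$
a^{\sigma_0-N}\langle\mathcal R,\varphi_a\rangle=\int_\eR a^{\sigma_0-S(\tau)}\,a^{-\I\tau}\,G(\tau)\D\tau,
$$
where $G(\tau):=(2\pi\I)^{-1}(\Phi F)(S(\tau)+\I\tau)\,(S'(\tau)+\I)$ is integrable and does not depend on $a$.
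As $a\to0^+$, the integral over $\{S<\sigma_0\}$ tends to $0$ by dominated convergence.
The integral over $\{S=\sigma_0\}$ tends to $0$ by the Riemann--Lebesgue lemma.

For the last assertion, \eqref{scaling} shows that replacing $(A,\varphi)$ by $(\lambda A,\varphi_\lambda)$ multiplies $\langle\mathcal V,\varphi\rangle$ and each residue by $\lambda^N$.
So we may assume that $\lambda=1$.
Then $b<\min\{1,\delta,B^{-1}\}$, and the claim follows from \eqref{parseval} and Lemma \ref{shift}$(ii)$.
\end{proof}

\begin{Remark}
$(a)$ When all the poles are simple, \eqref{pw} reduces to \eqref{simple}.

$(b)$ If $A$ is $d$-languid with $\kappa<0$, then Lemma \ref{shift}$(i)$ applies to $\Phi(s)=t^{N-s}$ with $k=0$.
For $t\le\delta$, this gives a pointwise formula with a sum over $\po(\zeta_A,\bm W)$ and an error term.
By the argument above, that error term is $o(t^{N-\sup S})$ in the ordinary sense.
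\end{Remark}

We now come to the criterion.
The hypothesis on the screen is used only through the fact that $\bm W$ contains no pole with real part less than $D$.

\begin{Theorem}[Minkowski measurability criterion]\label{criterion}
Suppose that $D=\dim_BA<N$ and that $A$ is $d$-languid for a screen which separates the critical line from the complex dimensions with real part less than $D$.
Then the following are equivalent:

\smallskip
$(a)$ $A$ is Minkowski measurable.

\smallskip
$(b)$ $\zeta_A$ has a simple pole at $D$ and no other pole on the critical line.

\smallskip\noindent
In that case, $\mathcal M^D(A)=\res(\zeta_A,D)/(N-D)$.
\end{Theorem}

\begin{proof}
$(a)\Rightarrow(b)$.
Put $M:=\mathcal M^D(A)$ and $h(t):=t^{D-N}V(t)-M\chi_{(0,1)}(t)$.
By \eqref{transform},
$$
F(s)-\frac M{s-D}=\int_0^\infty t^{s-D-1}h(t)\D t\qquad(D<\re s<N).
$$
The function $h$ is bounded, tends to $0$ as $t\to0^+$, and is $O(t^{D-N})$ at infinity.
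Given $\eta>0$, split the integral at a point $t_0<1$ such that $|h|\le\eta$ on $(0,t_0)$.
For $\tau\in\eR$ and $0<\e\le(N-D)/2$, we obtain
$$
\left|F(D+\e+\I\tau)-\frac M{\e+\I\tau}\right|\le\frac\eta\e+C_\eta,
$$
with $C_\eta$ independent of $\e$.
So the left side is $o(1/\e)$ as $\e\to0^+$.
A pole of $F(s)-M/(s-D)$ at $D+\I\tau$ would make it at least a positive constant times $1/\e$.
Hence this meromorphic function has no pole on the critical line.
Since $M\neq0$ and $D<N$, this proves $(b)$.

\smallskip
$(b)\Rightarrow(a)$.
Put $M:=\res(\zeta_A,D)/(N-D)\neq0$.
The only pole in $\bm W$ is $D$, and $\sup S\le D$.
So \eqref{df}, applied to $\varphi_a$, gives
$$
\lim_{a\to0^+}a^{D-N}\int_0^\infty|A_{at}|\,\varphi(t)\D t=M\int_0^\infty t^{N-D}\varphi(t)\D t.
$$
Take $\varphi\ge0$ with integral $1$; this shows in particular that $M>0$.
Let $0<\e<1$.
The integral on the left is at most $|A_a|$ if $\supp\varphi\subseteq(1-\e,1)$, and at least $|A_a|$ if $\supp\varphi\subseteq(1,1+\e)$.
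Therefore
$$
M(1-\e)^{N-D}\le\liminf_{a\to0^+}\frac{|A_a|}{a^{N-D}}\le\limsup_{a\to0^+}\frac{|A_a|}{a^{N-D}}\le M(1+\e)^{N-D}.
$$
Letting $\e\to0^+$ gives $(a)$, with $\mathcal M^D(A)=M$.
\end{proof}

This completes the proof of the three theorems of \cite{LRZ}.

Some languid sets admit no screen of the kind required in Theorem \ref{criterion}; see \cite[Example~5.32]{LvF}.
The next theorem covers them as well.
It was already known that $(b)\Rightarrow(a)$ holds under much weaker assumptions than languidity \cite{mm}, but we have not seen the equivalence stated in this generality.
For $(b)\Rightarrow(a)$ we adapt Bochner's proof \cite{Boc} of the Wiener--Ikehara theorem, which the two-sided bound \eqref{lip} shortens.
The proof does not use the tube formulas.

\begin{Theorem}[The criterion without growth conditions]\label{nogrowth}
Suppose only that $D=\overline{\dim}_BA<N$ and that $\zeta_A$ extends meromorphically to a neighborhood of $\{\re s\ge D\}$.
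Then the conclusions of Theorem \ref{criterion} hold.
\end{Theorem}

\begin{proof}
The proof of $(a)\Rightarrow(b)$ given above used nothing more.
Assume $(b)$, define $M\ne0$ as before, and let $g:=f_D$.
We must show that $g(x)\to M$ as $x\to+\infty$.
By \eqref{transform}, for $0<\re z<N-D$,
$$
H(z):=F(D+z)-\frac Mz=\int_\eR\big(g(y)-M\chi_{(0,\infty)}(y)\big)\E^{-zy}\D y,
$$
and by $(b)$, $H$ extends continuously to the imaginary axis.
For $\rho>0$, the Fej\'er kernel
$$
K_\rho(x):=\frac1{2\pi}\int_{-\rho}^\rho\Big(1-\frac{|\tau|}\rho\Big)\E^{\I\tau x}\D\tau=\frac{1-\cos\rho x}{\pi\rho x^2}
$$
is nonnegative and has integral $1$.
By Fubini's theorem, for $0<\e<N-D$,
\begin{multline*}
\int_\eR K_\rho(x-y)g(y)\E^{-\e y}\D y=M\int_0^\infty K_\rho(x-y)\E^{-\e y}\D y\\
+\frac1{2\pi}\int_{-\rho}^\rho\Big(1-\frac{|\tau|}\rho\Big)H(\e+\I\tau)\E^{\I\tau x}\D\tau.
\end{multline*}
Let $\e\to0^+$.
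On the left, use monotone convergence for $y>0$ and dominated convergence for $y<0$.
We get
$$
(K_\rho*g)(x)=M\int_{-\infty}^xK_\rho(u)\D u+\frac1{2\pi}\int_{-\rho}^\rho\Big(1-\frac{|\tau|}\rho\Big)H(\I\tau)\E^{\I\tau x}\D\tau.
$$
So $K_\rho*g$ is bounded and, by the Riemann--Lebesgue lemma, tends to $M$ as $x\to+\infty$.

By \eqref{lip}, $g(x)\int_{-1}^1K_1(u)\D u\le\E^N(K_1*g)(x)$, so $g$ is bounded.
Since $|g'|\le Ng$, it is also uniformly continuous.
Hence $K_\rho*g\to g$ uniformly as $\rho\to\infty$, and therefore $g(x)\to M$ as $x\to+\infty$.
Finally, $M>0$ because $g>0$ and $M\neq0$.
\end{proof}

The following example recovers two known facts (see \cite{Fal} and \cite[Ch.~8]{LvF}) from these theorems.

\begin{Example}
Let $A\subseteq[0,1]$ be the attractor of the maps $x\mapsto r_1x$ and $x\mapsto1-r_2+r_2x$, where $r_1,r_2>0$ and $\ell:=1-r_1-r_2>0$.
Its dimension $D\in(0,1)$ solves $r_1^D+r_2^D=1$.
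Summing over the gaps gives, for $\delta\ge\ell/2$,
$$
\zeta_A(s;\delta)=\frac{2(\ell/2)^s}{s(1-r_1^s-r_2^s)}+\frac{2\delta^s}s.
$$
The pole at $D$ is simple, and $D+\I\tau$ is a pole if and only if $r_1^{\I\tau}=r_2^{\I\tau}=1$.
By Theorem \ref{nogrowth}, $A$ is Minkowski measurable if and only if $\log r_1/\log r_2$ is irrational.
No information is needed about the poles to the left of the critical line.

For the ternary Cantor set, $\zeta_{2A}(s;1)=2/(s(3^s-2))+2/s$, which is regular at $0$.
So $2A$ is strongly $d$-languid with $\kappa=-1$, $B=1$, $S_m\equiv-m$ and $T_{\pm n}=\pm(2n-1)\pi/\log3$.
With $\omega_j:=\log_32+2\pi\I j/\log3$, Theorem \ref{pointwise} gives
$$
|A_t|=\frac1{2\log3}\sum_{j\in\Ze}\frac{(2t)^{1-\omega_j}}{\omega_j(1-\omega_j)}\qquad(0<t<1/2).
$$
\end{Example}

We end with a comment on the more general setting of \cite{ftf,mm}.
Kneser's inequality is not needed for Theorems \ref{distributional} and \ref{criterion}.
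Indeed, $F$ is bounded on $\{\re s=c\}$ and $\Phi$ decays rapidly there, so \eqref{parseval} also follows from \eqref{transform}, Fubini's theorem and the inversion formula $\varphi(t)=\frac1{2\pi\I}\int_{\re s=c}t^{s-N-1}\Phi(s)\D s$.
The proofs of these two theorems therefore apply as well to the monotone function $t\mapsto|A_t\cap\Omega|$ of a relative fractal drum $(A,\Omega)$ with $-\infty<\overline{\dim}_B(A,\Omega)<N$.
Our proofs of Theorems \ref{pointwise} and \ref{nogrowth} do use Lemma \ref{kneser}, and we claim these two only for compact sets.

\end{document}
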